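\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spn}{span}

\title{The minimal distance of random linear codes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the minimal distance of a uniform random $k$-dimensional linear code in $\F^n$,
with $k/n$ bounded away from $0$ and $1$. Hao, Huang, Livshyts and Tikhomirov proved that its
distribution function is within $O(\exp(-c\sqrt n))$ of that of the smallest weight among
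$(q^k-1)/(q-1)$ independent uniform vectors. We give a short self-contained proof of their
theorem. It yields the smaller error $O(\exp(-cn))$, which is optimal up to the value of $c$.
No moment estimates or Bonferroni inequalities are needed: a pairing of linearly independent sets
shows that in both models, the probability of having no word of low weight is close to the same
alternating sum.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F$. By a {\it linear code} of length $n$ and dimension $k$ we mean a
$k$-dimensional subspace of $\F^n$; its {\it rate} is $k/n$. The {\it weight} $\wt(x)$ of a vector
$x\in\F^n$ counts its non-zero coordinates, and the {\it minimal distance} of a linear code is the
least weight of its non-zero elements. We write
\[
B_d:=\{x\in\F^n:\ \wt(x)\le d\},\qquad \rho_d:=q^{-n}|B_d|
\]
for the Hamming ball and its density. The size of the ball is governed by the {\it entropy function}
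\[
H_q(\delta):=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta),
\]
which increases continuously from $0$ to $1$ on the interval $[0,1-1/q]$.

The classical bound of Gilbert \cite{Gilbert} and Varshamov \cite{Varshamov} provides linear codes
with minimal distance greater than $d$ and size of order at least $1/\rho_d$. To first order, this is
also how a typical code behaves: a random linear code of rate $R$ has minimal distance
$(\delta+o(1))n$ with high probability, where $H_q(\delta)=1-R$; see \cite{BF}.
Explicit estimates for the distribution function of the minimal distance were given by Kopyttsev and
Mikhailov \cite{KM}.

Proportional vectors have equal weights, so a code of dimension $k$ is made up of
\[
N:=\frac{q^k-1}{q-1}
\]
lines, each with its own weight. Hao, Huang, Livshyts and Tikhomirov \cite[Theorem~1.1]{HHLT} showed
that the minimum of these $N$ weights is distributed as if they were independent, up to an error
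$O(\exp(-c\sqrt n))$. From this they derived a Gumbel limit law, and a gain of order $\sqrt n$ in the
Gilbert--Varshamov bound. Their proof, influenced by work of Linial and Mosheiff \cite{LM}, compares
about $\sqrt n$ moments of the number of low-weight words in the two models. It then recovers the
probabilities by inverting a Vandermonde matrix and estimating the truncation errors.
Yuan and Zhu \cite{YZ1} later obtained the gain of order $\sqrt n$ from the Bonferroni inequalities.

The purpose of this note is to give a simpler proof of the theorem of \cite{HHLT}, in the following
stronger form.

\begin{theorem}\label{thm:main}
Fix a prime power $q$ and numbers $0<R_1<R_2<1$. There are $C,c>0$, depending only on $q,R_1,R_2$,
such that the following holds whenever $R_1\le k/n\le R_2$. Let $F_{\rm dmin}$ be the distribution
function of the minimal distance of a code chosen uniformly among all $k$-dimensional subspaces of
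$\F^n$, and let $F_{\rm wmin}$ be the distribution function of the least weight of $N$ independent
uniform vectors in $\F^n$. Then
\[
\sup_{x\in\R}\big|F_{\rm dmin}(x)-F_{\rm wmin}(x)\big|\le Ce^{-cn}.
\]
\end{theorem}

The error cannot decay faster than exponentially, because $F_{\rm dmin}(0)=0$ and
$F_{\rm wmin}(0)\ge q^{-n}$. To our knowledge, the exponential rate has not been proved before.

The idea is to run inclusion--exclusion over {\it linearly independent} sets of messages only.
On such sets the two models agree exactly, so they produce the same alternating sum, which we never
have to evaluate or truncate. A pairing of terms shows that the error comes from configurations with
a single linear relation. Thus sets with several relations, which enter the high moments and the
Bonferroni sums, need not be considered at all. The error is controlled by one application of
Hoeffding's inequality.

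The ingredients have precedents. Sieving over linearly independent sets, with an error term coming
from sets of rank deficiency one, is due to Schmidt \cite{Schmidt} in the setting of random lattices;
see Klartag \cite{Klartag} for a recent account and an extension. Our Lemma~\ref{lem:pairing} is a
substitute for Schmidt's sieve inequalities. Its proof is the standard sign-reversing pairing, familiar
from Whitney's broken circuit theorem \cite{Whitney,BS}. The fact that a sum of random points of a
Hamming ball rarely stays in the ball is used in \cite[Proposition~3.2]{HHLT} and
\cite[Lemma~3.3]{YZ1}; we prove it by the usual change to a product measure. Finally, the sum over
single relations in \eqref{eq:sum} is essentially the one by which Yuan and Zhu \cite{YZ2} show that
the low-weight words are linearly independent with high probability.

The exponential error term immediately gives a gain of order $n$ in the Gilbert--Varshamov bound.

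\begin{cor}\label{cor:GV}
For every prime power $q$ and $\alpha\in(0,1)$ there is $c>0$ such that, for all large $n$ and all
integers $d\in[\alpha n,(1-\alpha)(1-1/q)n]$, some linear code in $\F^n$ has minimal distance greater
than $d$ and size at least $cn/\rho_d$.
\end{cor}

This gain is not new. It was obtained recently by Yuan and Zhu \cite{YZ2} and, for $q=2$, by Saglam
\cite{Saglam}, after earlier results for non-linear codes \cite{JV,VW} and for binary codes of rate
$1/2$ \cite{GZ}. The proofs in \cite{YZ2,Saglam} remove the low-weight words of a random code with one
additional parity check; they establish existence and do not determine the distribution of the minimal
distance.

\bigskip

Section~\ref{sec:ball} contains the estimates for the Hamming ball. In Section~\ref{sec:comparison} we
compare the linear and the independent model, and in Section~\ref{sec:distribution} we deduce
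Theorem~\ref{thm:main} and Corollary~\ref{cor:GV}.

\section{Auxiliary estimates for the Hamming ball}\label{sec:ball}

The only outside result we use is Hoeffding's inequality \cite{Hoeffding}: if $W$ is a sum of $n$
independent $\{0,1\}$-valued random variables and $t\ge0$, then
$\PP\{W\le \mathbb{E}W-tn\}\le e^{-2t^2n}$.

For an integer $d$ with $0<d<(1-1/q)n$, set
\[
\delta:=\frac dn,\qquad \theta:=\frac{q\delta}{q-1}\in(0,1),\qquad
\eps_d:=(n+1)^2\exp\big(-2\delta^2(1-\theta)^2\,n\big).
\]
Note that $\eps_d$ is exponentially small in $n$ as long as $\delta$ stays away from $0$ and $1-1/q$.

\begin{lem}\label{lem:ball}
Let $0<d<(1-1/q)n$. Then
\begin{equation}\label{eq:volume}
\frac{q^{nH_q(\delta)}}{n+1}\le |B_d|\le q^{nH_q(\delta)}.
\end{equation}
Moreover, if $U$ and $V$ are independent and uniform on $B_d$, then
\begin{equation}\label{eq:escape}
\PP\{U+V+z\in B_d\}\le\eps_d\qquad\mbox{for every }z\in\F^n.
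\end{equation}
In particular, $\rho_d\le\eps_d$.
\end{lem}

\begin{proof}
Let $\xi$ be a random vector with independent coordinates, each of which is drawn uniformly from $\F$
with probability $\theta$, and is set to zero otherwise. Then
\[
\PP\{\xi=x\}=\Big(\frac{\delta}{q-1}\Big)^{\wt(x)}(1-\delta)^{n-\wt(x)}.
\]
This is a decreasing function of $\wt(x)$, equal to $p:=q^{-nH_q(\delta)}$ when $\wt(x)=d$.
Hence $p|B_d|\le1$. The weight of $\xi$ is binomial with parameters $n$ and $d/n$, and $d$ is the most
likely of its $n+1$ values, so $p|B_d|\ge\PP\{\wt(\xi)=d\}\ge 1/(n+1)$.
This proves \eqref{eq:volume}, and also shows that
\[
\PP\{U=x\}=|B_d|^{-1}\le (n+1)\,p\le(n+1)\,\PP\{\xi=x\},\qquad x\in B_d.
\]
Therefore, if $\xi'$ is an independent copy of $\xi$,
\[
\PP\{U+V+z\in B_d\}\le (n+1)^2\,\PP\{\wt(\xi+\xi'+z)\le\delta n\}.
\]
With probability $1-(1-\theta)^2$ at least one of $\xi_i,\xi_i'$ is drawn uniformly, and in that case
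$\xi_i+\xi_i'+z_i$ is uniform on $\F$. So the coordinates of $\xi+\xi'+z$, which are independent, are
each non-zero with probability at least
\[
\Big(1-\frac1q\Big)\theta(2-\theta)=\delta+\delta(1-\theta).
\]
Hoeffding's inequality with $t=\delta(1-\theta)$ gives \eqref{eq:escape}. Averaging \eqref{eq:escape}
over all $z\in\F^n$ gives $\rho_d\le\eps_d$.
\end{proof}

\section{Comparison of the linear and the independent model}\label{sec:comparison}

Let $k\ge1$, and let $P\subset\F^k$ consist of one non-zero vector from each line through the origin,
so that $|P|=N$. Let $G$ be a uniform random $k\times n$ matrix over $\F$, and let $(Y_a)_{a\in P}$ be
independent uniform vectors in $\F^n$. We compare the words $aG$ with the words $Y_a$.

\begin{prop}\label{prop:comparison}
For every integer $0<d<(1-1/q)n$ and every $T\subset P$,
\[
\Big|\PP\{aG\notin B_d\mbox{ for all }a\in T\}-(1-\rho_d)^{|T|}\Big|\le 2\eps_d\,e^{q\rho_d|T|}.
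\]
\end{prop}

The proof rests on a deterministic lemma. For $S\subset P$, denote by $\mathcal I(S)$ the family of
linearly independent subsets of $S$, the empty set included. Call $(I,b)$ a {\it relation in $S$} if
$I\in\mathcal I(S)$, $b\in S\setminus I$ and $b\in\spn I$.

\begin{lem}\label{lem:pairing}
For every $S\subset P$,
\[
\Big|{\bf 1}_{\{S=\emptyset\}}-\sum_{I\in\mathcal I(S)}(-1)^{|I|}\Big|
\le\#\{\mbox{relations in }S\}.
\]
\end{lem}

\begin{proof}
If $S=\emptyset$, both sides vanish. Otherwise fix $b\in S$. The map $I\mapsto I\cup\{b\}$ is a
bijection from the sets in $\mathcal I(S)$ whose span does not contain $b$ onto the sets in
$\mathcal I(S)$ which contain $b$. The corresponding terms of the sum cancel in pairs. For each
remaining set $I$, the pair $(I,b)$ is a relation in $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Let $S$ be either of the two random sets
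\[
S_{\rm lin}:=\{a\in T:\ aG\in B_d\},\qquad S_{\rm ind}:=\{a\in T:\ Y_a\in B_d\}.
\]
We claim that for every $I\in\mathcal I(T)$, and for every $b$ such that $(I,b)$ is a relation in $T$,
\begin{equation}\label{eq:two}
\PP\{I\subset S\}=\rho_d^{|I|},\qquad \PP\{b\in S\mid I\subset S\}\le\eps_d.
\end{equation}
For $S_{\rm ind}$ this holds because $\rho_d\le\eps_d$. For $S_{\rm lin}$, linear independence of $I$
makes the linear map $G\mapsto(aG)_{a\in I}$ surjective, so the words $aG$, $a\in I$, are independent
and uniform on $\F^n$. This gives the equality. Conditioned on $I\subset S_{\rm lin}$, these words are
independent and uniform on $B_d$. Write $b=\sum_{a\in I}c_a a$. Since distinct elements of $P$ are not
proportional, at least two of the coefficients are non-zero. As $B_d$ is invariant under non-zero
scalars, we get $bG=U+V+z$, where $U,V,z$ are conditionally independent and $U,V$ are uniform on $B_d$.
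The inequality now follows from \eqref{eq:escape}.

Take expectations in Lemma~\ref{lem:pairing}. The span of $I$ has $q^{|I|}$ elements, so
\eqref{eq:two} yields
\begin{equation}\label{eq:sum}
\Big|\PP\{S=\emptyset\}-\sum_{I\in\mathcal I(T)}(-\rho_d)^{|I|}\Big|
\le\sum_{I\in\mathcal I(T)}q^{|I|}\,\eps_d\,\rho_d^{|I|}
\le\eps_d(1+q\rho_d)^{|T|}\le\eps_d\,e^{q\rho_d|T|}.
\end{equation}
The alternating sum is the same for both choices of $S$, and
$\PP\{S_{\rm ind}=\emptyset\}=(1-\rho_d)^{|T|}$. The triangle inequality completes the proof.
\end{proof}

\section{The distribution of the minimal distance}\label{sec:distribution}

Define
\[
d_{\min}:=\min_{a\in P}\wt(aG),\qquad w_{\min}:=\min_{a\in P}\wt(Y_a),
\]
so that $\PP\{w_{\min}>d\}=(1-\rho_d)^N$. We begin with an explicit estimate, valid at every rate.

\begin{theorem}\label{thm:explicit}
For all integers $k\ge1$ and $0<d<(1-1/q)n$,
\[
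\big|\PP\{d_{\min}>d\}-\PP\{w_{\min}>d\}\big|\le5\,\eps_d^{1/(q+1)}.
\]
\end{theorem}

\begin{proof}
We may assume that $\eps_d<1$, and write $\eps_d=e^{-(q+1)L}$ with $L>0$. Choose $T\subset P$ as large
as possible subject to $\rho_d|T|\le L$. The bound in Proposition~\ref{prop:comparison} is then at most
$2e^{-L}$, which settles the case $T=P$. If $T\ne P$, then $\rho_d|T|>L-1$, and so
$(1-\rho_d)^{|T|}\le e^{1-L}$. Looking only at the words indexed by $T$, we see that both
$\PP\{d_{\min}>d\}$ and $\PP\{w_{\min}>d\}$ are at most $e^{1-L}+2e^{-L}\le5e^{-L}$.
\end{proof}

This also covers the technical version of the result in \cite[Theorem~4.1]{HHLT}. Indeed, if $L\ge1$
and $C\sqrt L\,n^{3/4}\le d\le\lambda_0(1-1/q)n$, where $\lambda_0\in(0,1)$ and
$2C^2(1-\lambda_0)^2\ge q+3$, then $\eps_d\le(n+1)^2e^{-(q+3)L\sqrt n}\le e^{-(q+1)L}$, and the bound
above is at most $5e^{-L}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
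We may assume that $n$ is large. Below, $c>0$ and the implied constants depend only on $q,R_1,R_2$, and
$c$ may change from line to line.

The matrix $G$ has rank less than $k$ with probability at most $Nq^{-n}\le q^{-(1-R_2)n}$.
Conditioned on full rank, its row space is a uniform $k$-dimensional subspace, since all such
subspaces have equally many ordered bases, and $d_{\min}$ is the minimal distance of this code.
Hence it suffices to prove the theorem with $F(x):=\PP\{d_{\min}\le x\}$ in place of
$F_{\rm dmin}(x)$.

Fix $0<\delta_1<\delta_2<1-1/q$ with $H_q(\delta_1)<1-R_2$ and $H_q(\delta_2)>1-R_1$, and put
$d_i:=\lfloor\delta_i n\rfloor$. For all integers $d\in[d_1,d_2]$ we have $\eps_d\le e^{-cn}$, so by
Theorem~\ref{thm:explicit},
\begin{equation}\label{eq:window}
|F(x)-F_{\rm wmin}(x)|=O(e^{-cn}),\qquad d_1\le x\le d_2.
\end{equation}
Since $q^{k-1}\le N\le q^k$, the estimate \eqref{eq:volume} gives $N\rho_{d_1}\le e^{-cn}$ and
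$N\rho_{d_2}\ge e^{cn}$. Thus
\[
F_{\rm wmin}(d_1)\le N\rho_{d_1}\le e^{-cn},\qquad
1-F_{\rm wmin}(d_2)\le e^{-N\rho_{d_2}}\le e^{-cn}.
\]
By \eqref{eq:window}, $F(d_1)$ and $1-F(d_2)$ are $O(e^{-cn})$ as well. Both distribution functions
are monotone, so \eqref{eq:window} extends to all $x\in\R$.
\end{proof}

We finish with the application to the Gilbert--Varshamov bound.

\begin{proof}[Proof of Corollary~\ref{cor:GV}]
Here $\delta\ge\alpha$ and $1-\theta\ge\alpha$. Put $\kappa:=\alpha^4/(q+1)$. For large $n$ we have
$5\eps_d^{1/(q+1)}<e^{-\kappa n}$ and $\rho_d\le\eps_d\le1/2$. Let $k$ be the largest integer with
$q^k\rho_d\le\kappa n/2$; it is positive for large $n$. Then
\[
\PP\{w_{\min}>d\}=(1-\rho_d)^N\ge e^{-2N\rho_d}\ge e^{-\kappa n},
\]
and Theorem~\ref{thm:explicit} shows that $d_{\min}>d$ with positive probability. On this event $G$ has
rank $k$, and its row space is a code with minimal distance greater than $d$ and size
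$q^k>\kappa n/(2q\rho_d)$.
\end{proof}

\end{document}
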